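\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathsf T}
\newcommand{\wQ}{\widehat Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Osc}{Osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Partial regularity on Lipschitz domains]{Partial regularity up to the boundary for the harmonic map heat flow and the LLG equation on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every bounded Lipschitz domain in $\R^n$, $n\ge3$, the harmonic map heat flow into an arbitrary closed manifold and the Landau-Lifshitz-Gilbert equation have global weak solutions which are H\"older continuous up to the boundary outside a closed set of parabolic codimension two. Both natural and Dirichlet boundary conditions are admitted.
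\end{abstract}

\maketitle

\section{Introduction}
The harmonic map heat flow is the gradient flow of the Dirichlet energy for maps into a closed manifold. For maps into the unit sphere, an additional precession term turns it into the Landau-Lifshitz-Gilbert (LLG) equation of micromagnetism. Both flows can develop singularities~\cite{CD,DW}. For general data one therefore looks for weak solutions with a small singular set.

For the heat flow on closed manifolds, such solutions were constructed by Chen and Struwe~\cite{CS}, and the time slices of the singular set were estimated in~\cite{Cheng}. The Dirichlet problem on smooth domains was solved in~\cite{Chen,CL}; see~\cite{Hor} for convex $C^2$ domains. The recent paper~\cite{LZZ} studies boundary regularity in non-smooth settings, but for targets of non-positive curvature. For the LLG equation, weak solutions are obtained in~\cite{AS}. Partially regular ones are constructed in~\cite{Mel} on $\R^3$ and in~\cite{Wang} on smooth domains of dimension at most four; see also~\cite{DLW,Moser}. On regular domains, \cite{San} provides weak solutions whose tangential gradient is square integrable on the boundary.

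This paper removes the smoothness of the boundary from the theory. The question is natural for the LLG equation, since magnetic devices and computational domains usually have edges and corners. The obstacle is that partial regularity proofs rely on a monotonicity formula, either the parabolic one of~\cite{Str} or an elliptic one on time slices. Near $x_0\in\partial D$ these formulas contain a boundary integral with weight $(x-x_0)\cdot\nu$, where $\nu$ is the outer normal. On a $C^2$ boundary this is a lower order term. On a Lipschitz boundary it has no sign in general and scales like the energy itself.

We prove partial regularity up to the boundary for all bounded Lipschitz domains, with no restriction on the Lipschitz constant, the dimension, or the size of the data. As far as we know, this is new for both equations already on non-convex polyhedra in $\R^3$.

The proof replaces monotonicity by a covering argument. A Rellich inequality, as in~\cite{JK}, bounds the total force which the boundary exerts on the stress-energy tensor. This does not exclude concentration of energy at a given point, but it shows that concentration accounts for only a small fraction of the energy. The argument is modelled on Allard's proof of the isoperimetric inequality for varifolds~\cite{All}, which Brakke~\cite{Bra} used for his clearing-out lemma. We then derive a hybrid inequality of the type introduced in~\cite{HKL}. For the LLG equation this step uses the div-curl structure of~\cite{Evans,CLMS}, which we estimate pointwise by Hedberg's method~\cite{Hed}. Finally, we compare with the vector-valued heat equation obtained by freezing the precession term at a constant unit vector. This linear operator is also used in~\cite{FT}, on smooth domains.

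\section{The harmonic map heat flow and the LLG equation}
Let $D\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain. Thus there are $r_0,\Lambda>0$ such that every $x_0\in\overline D$ is the origin of Cartesian coordinates in which
\begin{equation}\label{eq:graph}
D\cap B_{r_0}=\Omega\cap B_{r_0},\qquad \Omega=\{(x',x_n):x_n>\varphi(x')\},
\end{equation}
for some $\Lambda$-Lipschitz function $\varphi\colon\R^{n-1}\to\R$. Let $N\subset\R^d$ be a closed smooth submanifold. We look for maps $m\colon D\times(0,\infty)\to N$ with
\begin{equation}\label{eq:flow}
L(m)m_t-\Delta m-h(m)\perp T_mN,\qquad m(\cdot,0)=m^0,
\end{equation}
in the following two cases.
\begin{itemize}
\item[(HM)] $N$ is arbitrary, $L(y)$ is the identity, and $h=0$. We set $\alpha=1$, $\beta=0$.
\item[(LLG)] $N=\Sph^2\subset\R^3$ and $L(y)a=\alpha a+\beta y\times a$ with $\alpha>0$, $\beta\in\R$. The map $h\colon\{v\in L^2(D):|v|\le1\}\to L^2(D)$ is continuous, and its range is bounded in $L^n(D)$.
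\end{itemize}
In case (LLG) with $\beta=1$, equation~\eqref{eq:flow} is equivalent to
\[
m_t-\alpha m\times m_t=-m\times(\Delta m+h(m)).
\]
The term $h$ may contain anisotropy, a bounded applied field and, for $n=3$, the stray field $-\nabla\Delta^{-1}\Div(1_Dm)$. We impose one of two boundary conditions.
\begin{itemize}
\item[(Neu)] $\partial_\nu m=0$ on $\partial D$. We set $V:=H^1(D)$.
\item[(Dir)] $m=g$ on $\partial D$, where $g\colon\partial D\to N$ is Lipschitz. We set $V:=H^1_0(D)$.
\end{itemize}
A \emph{global weak solution} is an $N$-valued map $m$ which belongs to $L^\infty(0,T;H^1(D))\cap H^1(0,T;L^2(D))$ for all $T>0$, satisfies $m(\cdot,t)-m^0\in V$ and $m(\cdot,0)=m^0$, and obeys for almost every $t$
\begin{equation}\label{eq:weak}
\int_D\big(L(m)m_t-h(m)\big)\cdot\xi+\nabla m\cdot\nabla\xi=0
\quad\text{for all }\xi\in V\cap L^\infty(D)\text{ with }\xi\in T_mN.
\end{equation}

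We use the parabolic distance $\max\{|x-x'|,|t-t'|^{1/2}\}$ and denote its $n$-dimensional Hausdorff measure by $\mathcal P^n$. In this metric, space-time has dimension $n+2$ and the lateral boundary has dimension $n+1$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Consider \textup{(HM)} or \textup{(LLG)}, together with \textup{(Neu)} or \textup{(Dir)}. Let $m^0\in H^1(D;N)$, with trace $g$ in case \textup{(Dir)}, and put $E_0:=\frac12\int_D|\nabla m^0|^2$. Then there exist a global weak solution $m$ and a relatively closed set $\Sigma\subset\overline D\times(0,\infty)$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For all $t>0$,
\[
\frac12\int_D|\nabla m(t)|^2+\alpha\int_0^t\!\!\int_D|m_t|^2\le E_0+\int_0^t\!\!\int_Dh(m)\cdot m_t.
\]
\item The map $m$ is locally H\"older continuous in $(\overline D\times(0,\infty))\setminus\Sigma$, with an exponent $\gamma>0$ which depends only on $n$, $\Lambda$, $N$, $\alpha$, and $\beta$.
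\item For every $T>0$, the measures $\mathcal P^n(\Sigma\cap\{t\le T\})$ and $\mathcal H^{n-2}(\{x:(x,T)\in\Sigma\})$ are finite.
\item If $h=0$ and $E_0\le c_*$, then $\Sigma\subset\{t\le C_*E_0^{2/(n-2)}\}$. The constants $c_*,C_*>0$ depend only on $D$, $N$, $\alpha$, $\beta$, and the Lipschitz constant of $g$.
\end{enumerate}
\end{theorem}

H\"older continuity is the natural notion of regularity here. If $\vartheta$ is harmonic with $\partial_\nu\vartheta=0$, then $(\cos\vartheta,\sin\vartheta,0)$ is a static local solution for $h=0$, and its gradient is in general unbounded at a re-entrant edge.

\section{Auxiliary Results}
From now on, $C$ and $c$ denote positive constants which depend only on $n$, $\Lambda$, $N$, $\alpha$, and $\beta$. Further dependencies are shown by subscripts. For a $d\times d$ matrix $A$ we write $\nabla u\cdot A\nabla u=\sum_i\partial_iu\cdot A\partial_iu$.

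We use the penalization of~\cite{CS}. Choose $d_0>0$ such that the nearest point projection $\Pi$ onto $N$ is smooth on $\{\dist(\cdot,N)<3d_0\}$, with $d_0=1/4$ in case (LLG). Let
\[
W(y):=\tfrac12\chi_0\big(\dist(y,N)^2\big),
\]
where $\chi_0$ is smooth and non-decreasing, $\chi_0(s)=s$ for $s\le d_0^2$, and $\chi_0$ is constant for $s\ge4d_0^2$. Let $P(y)$ be the orthogonal projection onto $T_{\Pi(y)}N$, multiplied by a smooth cut-off function which equals one near $N$ and vanishes where $\dist(y,N)\ge2d_0$. Let $\BB$ be the closed unit ball in case (LLG), and a closed ball containing the $3d_0$-neighbourhood of $N$ in case (HM). Writing $W'$ and $W''$ for the gradient and the Hessian, we have
\begin{equation}\label{eq:W}
PW'=0,\qquad |W'|^2\le CW,\qquad \dist(\cdot,N)^2\le CW\ \text{ on }\BB,\qquad P+W''=I\ \text{ on }N.
\end{equation}
We extend $g$ to a Lipschitz map $\R^n\to\BB$. Fix $K\ge\max\{1,1/r_0\}$ which bounds its Lipschitz constant and all norms $\|h(v)\|_{L^n(D)}$. For $\eps>0$ consider
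\begin{equation}\label{eq:GL}
L(u)u_t-\Delta u+\eps^{-2}W'(u)=P(u)h(u),\qquad u(\cdot,0)=m^0,
\end{equation}
with the given boundary condition. Its energy density is $e:=\frac12|\nabla u|^2+\eps^{-2}W(u)$. For $z=(x,t)\in\overline D\times(0,\infty)$ and $r^2\le t$, we set $Q_r(z):=(\overline D\cap B_r(x))\times(t-r^2,t)$ and
\[
\Xi(z,r):=r^{-n}\int_{Q_r(z)}e+Kr,\qquad
\Osc(z,r):=\min_{a\in\BB}\,r^{-n-2}\int_{Q_r(z)}|u-a|^2.
\]
Note that $\Xi(z,r)\le1$ implies $r\le r_0$.

The first lemma collects standard facts about~\eqref{eq:GL}; compare~\cite{AS,CS}.

\begin{lemma}\label{lem:GL}
Problem~\eqref{eq:GL} has a $\BB$-valued weak solution $u\in C([0,\infty);H^1(D))$ with $u_t\in L^2(D\times(0,T))$ for all $T>0$. It satisfies
\begin{equation}\label{eq:energy}
\int_De(t)+\alpha\int_0^t\!\!\int_D|u_t|^2=E_0+\int_0^t\!\!\int_DP(u)h(u)\cdot u_t
\end{equation}
and, if $Kr\le1$,
\begin{equation}\label{eq:local}
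\sup_{t-r^2/4\le s\le t}\int_{D\cap B_{r/2}(x)}e(s)+\int_{Q_{r/2}(z)}|u_t|^2\le Cr^{n-2}\,\Xi(z,r).
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat u$ be the nearest point of $\BB$ to $u$, and replace $L(u)$ and $h(u)$ by $L(\hat u)$ and $h(\hat u)$. Since $L(y)a\cdot a=\alpha|a|^2$, the Galerkin equations in $m^0+V$ are solvable. Testing them with $u_t$ gives bounds in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, which suffice to pass to the limit.

Now test with $u-\hat u$. The terms with $\Delta u$ and $W'(u)$ are non-negative, and those with $\beta$ and $h$ vanish. Hence $\int_D|u-\hat u|^2$ is non-increasing, so that $u=\hat u$.

Since $u_t$ and $\Delta u$ are square integrable, mollification in time shows that $u$ is continuous with values in $H^1(D)$ and that, for smooth $\zeta=\zeta(x)$,
\[
\frac{d}{dt}\int_D\zeta^2e+\alpha\int_D\zeta^2|u_t|^2=\int_D\zeta^2P(u)h(u)\cdot u_t-2\int_D\zeta\,u_t\cdot(\nabla\zeta\cdot\nabla)u.
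\]
The choice $\zeta=1$ gives~\eqref{eq:energy}. Cut-off functions in space and time, Young's inequality, and $\int_{Q_r(z)}|h(u)|^2\le CK^2r^n$ give~\eqref{eq:local}.
\end{proof}

For (HM) we need the interior estimate of Chen and Struwe~\cite{CS}. We recall the argument, because we use its local form.

\begin{lemma}\label{lem:CS}
In case \textup{(HM)}, $u$ is smooth in $D\times(0,\infty)$ and
\begin{equation}\label{eq:bochner}
(\partial_t-\Delta)e+|\nabla^2u|^2\le Ce^2.
\end{equation}
There is $\eta_0>0$, depending only on $n$ and $N$, such that $B_r(x)\subset D$ and $\Theta:=r^{-n}\int_{Q_r(z)}e\le\eta_0$ imply $\sup_{Q_{r/2}(z)}e\le C\Theta r^{-2}$.
\end{lemma}
\begin{proof}
Smoothness follows from the linear theory. The left-hand side of~\eqref{eq:bochner} equals $-2\eps^{-2}\nabla u\cdot W''(u)\nabla u-\eps^{-4}|W'(u)|^2$. Near $N$ we have $W''\ge-C|W'|$, and away from $N$ we have $\eps^{-2}\le Ce$. This proves~\eqref{eq:bochner}.

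Scale to $r=1$ and $z=0$. Struwe's monotonicity formula~\cite{Str,CS}, localized by a fixed cut-off function, and the local energy inequality give $s^{-n}\int_{Q_s(z_1)}e\le C\Theta$ whenever $z_1\in\overline{Q_{3/4}}$ and $Q_s(z_1)\subset Q_1$. Let $s_1\in[0,\frac34]$ maximize $(\frac34-s_1)^2\sup_{Q_{s_1}}e$. Let $e_1=e(z_1)$ be this supremum, and put $s_2:=\frac12(\frac34-s_1)$. Then $e\le4e_1$ on $Q_{s_2}(z_1)$. For $s:=\min\{s_2,e_1^{-1/2}\}$, inequality~\eqref{eq:bochner} and the mean value inequality yield $e_1s^2\le C\Theta$. If $C\Theta<1$, this forces $s=s_2$, and the claim follows.
\end{proof}

We next describe the local geometry. Let $\Omega$ be as in~\eqref{eq:graph}, with $0\in\overline\Omega$, and put
\[
\Omega_s:=\Omega\cap B_s,\qquad\lambda:=1+\Lambda,\qquad R:=100\lambda.
\]
The map $\Phi(x):=(x',x_n-\varphi(x'))$ sends $\Omega$ onto the upper half-space, preserves volume, and is $\lambda$-bi-Lipschitz. The folding map $x\mapsto(x',\varphi(x')+|\Phi_n(x)|)$ is $2\lambda$-Lipschitz and fixes $\overline\Omega$. Composition with it extends functions from $\Omega_{2\lambda s}$ to $B_s$, with control of the $L^2$-norms of the function and of its gradient. We call this \emph{extension by reflection}.

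In case (Dir), if $\partial\Omega$ meets $B_2$, we extend $u$ by $g$ and put $\bar u:=g$. Then $u-\bar u$ vanishes on a fixed portion of $B_3$. In all other situations we extend $u$ by reflection and let $\bar u$ be its mean over $B_2$. In either case,
\begin{equation}\label{eq:SP}
\|u-\bar u\|_{L^p(B_2)}\le C\|\nabla(u-\bar u)\|_{L^2(\Omega_{4\lambda})}\quad\text{for }2\le p\le\tfrac{2n}{n-2}.
\end{equation}

The following lemma treats the linear system with frozen coefficient.

\begin{lemma}\label{lem:linear}
Let $a\in N$, and let $v\in H^1(\Omega_2\times(-4,0))$ be a weak solution of $L(a)v_t=\Delta v$ with homogeneous Neumann or Dirichlet condition on $\partial\Omega\cap B_2$. Then the $C^{\gamma_0}$-norm of $v$ on $\Omega_1\times(-1,0)$ is at most $C\|v\|_{L^2(\Omega_2\times(-4,0))}$, where $\gamma_0>0$ depends only on $n$ and $\Lambda$.
\end{lemma}
\begin{proof}
Time mollifications of $v$, and their time derivatives, solve the same problem. Let $\zeta$ be a space-time cut-off function. Testing with $\zeta^2L(a)^{-\top}v$ bounds $\sup_t\|v(t)\|_{L^2}$ and $\|\nabla v\|_{L^2}$ on a smaller cylinder by $C\|v\|_{L^2}$. Testing with $\zeta^2v_t$ then bounds $\|v_t\|_{L^2}$. By iteration,
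\[
\sup_{-1<t<0}\|\partial_t^jv(t)\|_{L^2(\Omega_{3/2})}\le C_j\|v\|_{L^2}\quad\text{for all }j\ge0.
\]
Fix $t$ and consider each component of $\Delta\partial_t^jv=L(a)\partial_t^{j+1}v$. After flattening by $\Phi$ and even or odd reflection, this is a scalar, uniformly elliptic equation in divergence form with bounded measurable coefficients. For such an equation with right-hand side in $L^p$, $p\ge2$, the solution lies in $L^q_{\rm loc}$ whenever $q<\infty$ and $1/p-1/q\le1/n$. It is locally H\"older continuous if $p>n/2$. Both statements come with estimates; see~\cite{Sta} and~\cite[Theorem~8.24]{GT}. Descending from $j=n$ to $j=0$, we find that $v$ and $v_t$ are bounded and H\"older continuous in $x$, uniformly in $t$.
\end{proof}

The next four lemmas concern a single time slice, after rescaling. We assume that $u\in H^1(\Omega_{R/2};\BB)$ and $f\in L^2(\Omega_{R/2})$ satisfy
\begin{equation}\label{eq:slice}
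\int_\Omega\nabla u\cdot\nabla\psi+\big(\eps^{-2}W'(u)+f\big)\cdot\psi=0
\end{equation}
for all \emph{admissible} $\psi$. This means that $\psi\in H^1(\Omega)$ has compact support in $B_{R/2}$ and, in case (Dir), zero trace. We fix $\ell\in[0,1]$. In case (Dir) we assume that $g$ is $\ell$-Lipschitz and that $u=g\in N$ on $\partial\Omega\cap B_{R/2}$.

Let $\mu$ be the measure $e\,dx$ restricted to $\Omega_{R/2}$, and define
\begin{gather*}
E:=\mu(\R^n),\qquad F:=E+\|f\|_{L^2}^2+\ell^2,\\
\MM(x):=\sup_{0<s\le1}s^{2-n}\mu(B_s(x)),\qquad Z_\rho:=\{x\in\Omega_3:\MM(x)>\rho\}.
\end{gather*}
The stress-energy tensor is $\TT_{ij}:=e\,\delta_{ij}-\partial_iu\cdot\partial_ju$ in $\Omega$, and it is \emph{extended by zero} outside $\Omega$. The trace of $u$ is denoted by $b(x'):=u(x',\varphi(x'))$, for $x'$ in the open set $U:=\{x':(x',\varphi(x'))\in B_3\}$.

We begin with a Rellich inequality. Its proof uses one-sided domain variations and needs no regularity of $u$ beyond $H^1$.

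\begin{lemma}\label{lem:rellich}
The distribution $\Div\TT$ is a vector-valued measure in $B_4$. Its total variation measure $\sigma$ and the trace $b$ satisfy
\[
\sigma(B_4)+\|\nabla b\|_{L^2(U)}^2\le CF.
\]
\end{lemma}
\begin{proof}
Let $\xi$ be a unit vector with $\xi_n-\Lambda|\xi'|\ge1/2$, so that $\xi\cdot\nu\le0$ on $\partial\Omega$. Let $0\le\chi\in C_c^\infty(B_{R/2})$, $X:=\chi\xi$, and $\Psi_s:={\rm id}+sX$. For small $s>0$, the maps $\Psi_{\pm s}$ are diffeomorphisms with $\Psi_s(\Omega)\subset\Omega\subset\Psi_{-s}(\Omega)$. Define
\[
\FF(\chi):=\int_\Omega\chi f\cdot\partial_\xi u-\TT\xi\cdot\nabla\chi.
\]
If $v-u$ is admissible, then~\eqref{eq:slice} gives
\begin{equation}\label{eq:min}
\int_\Omega\tfrac12|\nabla v|^2-\tfrac12|\nabla u|^2+\big(\eps^{-2}W'(u)+f\big)\cdot(v-u)=\int_\Omega\tfrac12|\nabla(v-u)|^2\ge0.
\end{equation}
Moreover, the divergence theorem shows
\begin{equation}\label{eq:pot}
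\int_\Omega\chi W'(u)\cdot\partial_\xi u=-\int_\Omega W(u)\Div X+\int_{\partial\Omega}W(u)X\cdot\nu.
\end{equation}

In case (Neu) we take $v=u\circ\Psi_s$ in~\eqref{eq:min}. We change variables in $\int|\nabla v|^2$ and use $(v-u)/s\to\chi\partial_\xi u$ in $L^2$. The boundary term in~\eqref{eq:pot} is non-positive, and we obtain
\begin{equation}\label{eq:layer}
\limsup_{s\downarrow0}\frac1s\int_{\Omega\setminus\Psi_s(\Omega)}\tfrac12|\nabla u|^2\le\FF(\chi).
\end{equation}
In particular, $\FF$ is a non-negative distribution.

In case (Dir) we extend $u$ outside $\Omega$ by $g\circ\pi$, where $\pi$ is the projection onto $\partial\Omega$ along $\xi$. The map $\pi$ is $C$-Lipschitz. Now $v=u\circ\Psi_{-s}$ has trace $g$, and the boundary term in~\eqref{eq:pot} vanishes. The same computation gives
\[
s\FF(\chi)\le\int_{\Psi_{-s}(\Omega)\setminus\Omega}\tfrac12|\nabla u|^2+o(s)\le Cs\ell^2\int_{\partial\Omega}\chi+o(s).
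\]
Hence $C\ell^2\mathcal H^{n-1}|_{\partial\Omega}-\FF$ is a non-negative distribution.

In both cases $\FF$ is a measure. Testing with a fixed $\chi$ which equals one on $B_4$ bounds its total variation in $B_4$ by $CF$. Since $\FF=\xi\cdot\Div\TT+1_\Omega f\cdot\partial_\xi u$, and since $\xi$ can range over a basis of $\R^n$ depending only on $\Lambda$, we get $\sigma(B_4)\le CF$.

The bound for $\nabla b$ is clear in case (Dir). In case (Neu) we use~\eqref{eq:layer} with $\xi=e_n$ and the same $\chi$. It shows that the averages $b_s(x'):=s^{-1}\int_0^su(x',\varphi(x')+\tau)\,d\tau$ satisfy $\limsup_{s\downarrow0}\|\nabla b_s\|_{L^2(U)}^2\le CF$. Since $b_s\to b$ in $L^2(U)$, the proof is complete.
\end{proof}

The following lemma is our substitute for the monotonicity formula.

\begin{lemma}\label{lem:cover}
With $\kappa:=1/(2n-4)$, every $\rho>0$ satisfies $\mu(Z_\rho)\le C(E/\rho)^\kappa F$.
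\end{lemma}
\begin{proof}
We may assume $E<\rho/2$, since otherwise $\mu(Z_\rho)\le E\le F$ suffices. Fix $x\in Z_\rho$ and put $q(s):=s^{2-n}\mu(B_s(x))$. We test $\Div\TT$ with smooth approximations of the field $y\mapsto1_{B_s(x)}(y)(y-x)$. Since ${\rm tr}\,\TT\ge(n-2)e$ and $\TT\le eI$, we obtain for almost every $s<1$
\[
(n-2)\mu(B_s(x))-s\frac{d}{ds}\mu(B_s(x))\le s\,\sigma(B_s(x)),
\quad\text{that is,}\quad q'(s)\ge-s^{2-n}\sigma(B_s(x)).
\]
We have $q<\rho/2$ on $[1,\infty)$. Let $s_0<1$ be the largest radius with $q(s_0)=\rho$. Then $\int_{s_0}^1s^{2-n}\sigma(B_s(x))\,ds>\rho/2$. As $\int_0^1s^{-1/2}ds=2$, there is $s\in(s_0,1)$ with
\[
\sigma(B_s(x))\ge\tfrac14\rho\,s^{n-5/2},\qquad\mu(B_{5s}(x))\le\rho(5s)^{n-2};
\]
the second inequality holds by the choice of $s_0$. Vitali's lemma provides disjoint balls of this kind, with radii $s_i$, whose fivefold enlargements cover $Z_\rho$. With $\tau:=1/(2n-5)$, Lemma~\ref{lem:rellich} yields
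\[
\mu(Z_\rho)\le C\rho\sum_is_i^{n-2}\le C\rho\Big(\sum_is_i^{n-5/2}\Big)^{1+\tau}\le C\rho^{-\tau}F^{1+\tau}.
\]
We also have $\mu(Z_\rho)\le E$. The geometric mean of the two bounds with weights $1/(1+\tau)$ and $\tau/(1+\tau)=\kappa$ is the claim.
\end{proof}

We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. In the next two lemmas, $0<\rho\le\rho_0$, where $\rho_0\le1/(4\lambda)$ is a sufficiently small constant. We first reduce the energy to its tangential part.

\begin{lemma}\label{lem:normal}
If $\eps\le\rho$, then
\[
\int_\Omega\zeta^2e\le\int_\Omega\zeta^2\nabla u\cdot P(u)\nabla u+C\rho^{1/n}F+C\mu(Z_\rho).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:W} there is $c_0>0$ such that $P+W''\ge\frac12I$ and $|W'|^2=2W$ wherever $\dist(\cdot,N)\le c_0$. With $A:=\{x\in\Omega_2:\dist(u(x),N)>c_0\}$, we therefore have in $\Omega_2$
\[
e\le\nabla u\cdot P(u)\nabla u+\big[\nabla u\cdot W''(u)\nabla u+\eps^{-2}|W'(u)|^2\big]+Ce1_A.
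\]
The function $\zeta^2W'(u)$ is admissible, and $|W'(u)|\le C\eps e^{1/2}$. Hence~\eqref{eq:slice} bounds the integral of $\zeta^2$ times the bracket by $C\eps F$. It remains to show $\mu(A\setminus Z_\rho)\le C\rho^{1/n}F$.

Let $\{x_i\}$ be a maximal $\eps$-separated subset of $\Omega_2\setminus Z_\rho$, and put
\[
F_i:=\eps^{2-n}\int_{\Omega\cap B_{4\lambda\eps}(x_i)}\big(e+|f|^2+\ell^2\big),\qquad\text{so that}\quad\sum_i\eps^{n-2}F_i\le CF.
\]
It suffices to prove
\begin{equation}\label{eq:epsball}
\eps^{2-n}\mu(A\cap B_\eps(x_i))\le C\rho^{1/n}F_i.
\end{equation}
We move $x_i$ to the origin and magnify by $1/\eps$, keeping the notation. Then the energy in $\Omega_{4\lambda}$ is at most $C\min\{\rho,F_i\}$, and $\|\Delta u\|_{L^2(\Omega_2)}^2\le CF_i$. Let $v:=u-\bar u$ with $\bar u$ as in~\eqref{eq:SP}. Note that $|\nabla\bar u|^2\le\eps^2\ell^2\le C\min\{\rho,F_i\}$. Since $v$ is bounded, \eqref{eq:SP} with $p=2+4/n$ gives
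\[
\int_{\Omega_2}|v|^2\le C\rho,\qquad\int_{\Omega_2}\big(|v|^4+|v|^6\big)\le C\int_{\Omega_2}|v|^p\le C\rho^{2/n}F_i.
\]
Testing with the admissible function $\zeta^2|v|^2v$ and using Young's inequality, we get
\[
\int_\Omega\zeta^2|v|^2|\nabla u|^2\le C\int_{\Omega_2}\big(|v|^4+|v|^3|\Delta u|+|v|^2|\nabla\bar u|^2\big)\le C\rho^{1/n}F_i.
\]
Finally, $\dist(\bar u,N)\le C\rho^{1/2}$ on $B_2$. This follows from~\eqref{eq:W} and~\eqref{eq:SP} if $\bar u$ is a mean, and from the Lipschitz bound if $\bar u=g$. For small $\rho_0$ we thus have $|v|\ge c_0/2$ on $A\cap B_1$, and so $e\le C(|v|^2|\nabla u|^2+|v|^4)$ there. This proves~\eqref{eq:epsball}.
\end{proof}

We now estimate the tangential part. For $a\in\BB$, and with $d_\Omega:=\min\{1,\dist(\cdot,\partial\Omega)\}$, let
\[
S:=\|u-a\|_{L^2(\Omega_4)}^2+\|b-a\|_{L^2(U)}^2,\qquad Y_\rho:=\{x\in\Omega_2:e(x)>\rho\,d_\Omega(x)^{-2}\}.
\]

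\begin{lemma}\label{lem:tangential}
There holds
\[
\int_\Omega\zeta^2\nabla u\cdot P(u)\nabla u\le C\rho^{1/2}F+C_\rho S+
\begin{cases}C\mu(Y_\rho)&\text{in case \textup{(HM)}},\\ C_\rho\,\mu(Z_\rho)&\text{in case \textup{(LLG)}}.\end{cases}
\]
\end{lemma}
\begin{proof}
In case (LLG) with (Neu), let $G:=a$. In the other three cases, let
\[
G(x):=a+\big(1-\Phi_n(x)/\rho\big)_+\big(b(x')-a\big)\quad\text{for }x\in\Omega_2.
\]
Put $w:=u-G$ and $v:=\zeta w$. These functions are bounded, and $v$ has zero trace whenever the second definition is used. Let $\|\cdot\|$ denote the $L^2(\Omega_2)$-norm. Lemma~\ref{lem:rellich} gives $\|\nabla G\|^2\le C\rho F+C\rho^{-1}S$, and clearly $\|w\|^2\le CS$. Therefore
\begin{equation}\label{eq:G}
F^{1/2}\big(\|w\|+\|\nabla G\|\big)\le C\rho^{1/2}F+C_\rho S,\qquad\|\nabla v\|^2\le CF+C_\rho S.
\end{equation}

First, consider (HM). We test~\eqref{eq:slice} with $\zeta^2P(u)w$. Since $PW'=0$,
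\[
\int_\Omega\zeta^2\nabla u\cdot P(u)\nabla u\le CF^{1/2}\big(\|w\|+\|\nabla G\|\big)+C\int_\Omega e|v|.
\]
Outside $Y_\rho$ we have $e\le\rho^{1/2}e^{1/2}/d_\Omega$. Hardy's inequality on vertical lines gives $\|v/d_\Omega\|\le C\|\nabla v\|+\|v\|$. Hence
\[
\int_\Omega e|v|\le C\mu(Y_\rho)+C\rho^{1/2}F^{1/2}\big(\|\nabla v\|+\|w\|\big),
\]
and the claim follows from~\eqref{eq:G}.

Second, consider (LLG). Let $J_i:=u\times\partial_iu$. Then $\nabla u\cdot P(u)\nabla u\le4|J|^2\le8e$. As $W'(u)$ is parallel to $u$, testing~\eqref{eq:slice} with $\psi\times u$ shows
\begin{equation}\label{eq:div}
\int_\Omega J\cdot\nabla\psi=-\int_\Omega(u\times f)\cdot\psi\quad\text{for all bounded admissible }\psi.
\end{equation}
We insert the identities
\[
J=w\times\nabla w+\nabla(G\times w)+(u+w)\times\nabla G,\qquad\zeta^2w\times\nabla w=v\times\nabla v
\]
into $\int\zeta^2|J|^2$ and apply~\eqref{eq:div} with $\psi=\zeta^2G\times w$. This gives
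\begin{equation}\label{eq:J}
\int_\Omega\zeta^2|J|^2\le\int_\Omega J\cdot(v\times\nabla v)+CF^{1/2}\big(\|w\|+\|\nabla G\|\big).
\end{equation}

Extend $v\circ\Phi^{-1}$ to a function $\hat v\in H^1(\R^n)$ which is even in the last variable for (Neu) and odd for (Dir). For $0<s\le\rho^2$, mollify $\hat v$ with a radial kernel of radius $s$ and compose with $\Phi$. The resulting functions $v_s$ on $\Omega$ are supported in $B_3$, and they vanish on $\partial\Omega$ in case (Dir).

The quantity $p_s(x):=|\partial_sv_s(x)|+|\nabla v_s(x)|$ is bounded by $C$ times the mean of $|\nabla\hat v|$ over $B_s(\Phi(x))$. Hence $p_s\le Cv^*$, where $v^*$ is the Hardy--Littlewood maximal function of $|\nabla\hat v|$ composed with $\Phi$. We have $\|v^*\|_{L^2(\Omega)}\le C\|\nabla v\|$. Since $v$ is bounded, we also have $sp_s\le C$. Moreover, $|\nabla v|\le|\nabla u|+C/\rho$, because either $G$ is constant or $b$ is the Lipschitz datum. For $x\in\Omega_3\setminus Z_\rho$ this yields
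\[
sp_s(x)\le C\Big(s^{2-n}\int_{\Omega\cap B_{\lambda s}(x)}|\nabla v|^2\Big)^{1/2}\le C\big(\rho^{1/2}+s/\rho\big)\le C\rho^{1/2}.
\]
With $\omega:=\rho^{1/2}+1_{Z_\rho}$, we conclude
\begin{equation}\label{eq:hedberg}
\int_0^{\rho^2}p_s^2\,ds\le C\int_0^\infty\min\{v^*,\omega/s\}^2\,ds=2C\,\omega v^*.
\end{equation}

Integrating $\partial_s(v_s\times\nabla v_s)=\nabla(v_s\times\partial_sv_s)+2\,\partial_sv_s\times\nabla v_s$ over $(\tau,\rho^2)$ gives
\[
v_\tau\times\nabla v_\tau=v_{\rho^2}\times\nabla v_{\rho^2}-\nabla\psi-2\int_\tau^{\rho^2}\partial_sv_s\times\nabla v_s\,ds,
\qquad\psi:=\int_\tau^{\rho^2}v_s\times\partial_sv_s\,ds.
\]
The function $\psi$ is admissible with $|\psi|\le C\rho^2v^*$, and $\|\nabla v_{\rho^2}\|_{L^2(\Omega)}\le C\rho^{-2}\|w\|$. We multiply by $J$, integrate, use~\eqref{eq:div} and~\eqref{eq:hedberg}, and let $\tau\to0$. Since $\int_\Omega\omega^2|J|^2\le C(\rho F+\mu(Z_\rho))$, the result is
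\[
\int_\Omega J\cdot(v\times\nabla v)\le C\rho^{-2}F^{1/2}\|w\|+C\big(\rho F+\mu(Z_\rho)\big)^{1/2}\|\nabla v\|.
\]
Together with~\eqref{eq:G}, \eqref{eq:J}, and Young's inequality, this proves the lemma.
\end{proof}

We return to the solution $u$ of Lemma~\ref{lem:GL}. Integration in time leads to a hybrid inequality which holds up to the boundary.

\begin{lemma}\label{lem:hybrid}
For every $\delta>0$ there is $\eta_\delta\in(0,1)$ such that $\Xi(z,Rr)\le\eta_\delta$ and $\eps\le\eta_\delta r$ imply
\[
r^{-n}\int_{Q_r(z)}e\le\delta\,\Xi(z,Rr)+C_\delta\Osc(z,Rr).
\]
\end{lemma}
\begin{proof}
Let $H:=\Xi(z,Rr)$ and $H':=\Osc(z,Rr)$, and let $a\in\BB$ be optimal in the definition of $H'$. We use the coordinates~\eqref{eq:graph}, move $z$ to the origin, and rescale parabolically by $r$. This replaces $\eps$ by $\eps/r$. The Lipschitz constant of the rescaled $g$ and the $L^n$-norm of the rescaled $h$ are at most $\ell:=Kr\le H$. Almost every time slice satisfies~\eqref{eq:slice} with $f=L(u)u_t-P(u)h(u)$. By~\eqref{eq:local},
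\[
\sup_{-2<t<0}E(t)+\int_{-2}^0F(t)\,dt\le CH.
\]
Hence Lemma~\ref{lem:cover} gives, for every $\rho>0$,
\begin{equation}\label{eq:Z}
\int_{-2}^0\mu_t(Z_\rho(t))\,dt\le C_\rho H^{1+\kappa}.
\end{equation}

We claim that in case (HM), for $\rho\le1$, also
\begin{equation}\label{eq:Y}
\int_{-1}^0\mu_t(Y_\rho(t))\,dt\le C_\rho H^{1+\kappa}.
\end{equation}
By Vitali's lemma there are points $x_i\in\Omega_2$ such that, with $s_i:=d_\Omega(x_i)/2$, the balls $B_{s_i/10}(x_i)$ are disjoint and the balls $B_{s_i/2}(x_i)$ cover $\Omega_2$. Let $z_{ij}:=(x_i,-js_i^2/4)$ for the integers $0\le j<4s_i^{-2}$. The cylinders $Q_{s_i/2}(z_{ij})$ cover $\Omega_2\times(-1,0)$ up to a null set. The cylinders $Q_{s_i}(z_{ij})$ lie in $\Omega_3\times(-2,0)$ and have bounded overlap.

Suppose that $Q_{s_i/2}(z_{ij})$ contains a point $(x,t)$ with $x\in Y_\rho(t)$. Then Lemma~\ref{lem:CS} shows $\int_{Q_{s_i}(z_{ij})}e\ge c\rho s_i^n$. At least half of this integral comes from times $t$ at which $\mu_t(B_{s_i}(x_i))\ge\frac12c\rho s_i^{n-2}$. At these times, $B_{s_i}(x_i)\subset Z_{\rho'}(t)$ with $\rho':=2^{-n}c\rho$. Summation over all such cylinders bounds the left-hand side of~\eqref{eq:Y} by $C\int_{-2}^0\mu_t(Z_{\rho'}(t))\,dt$. Thus~\eqref{eq:Z} proves~\eqref{eq:Y}.

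The trace inequality on vertical segments of length one gives $\int_{-1}^0S\,dt\le C(H'+\sqrt{HH'})$. We combine Lemmas~\ref{lem:normal} and~\ref{lem:tangential} with~\eqref{eq:Z} and~\eqref{eq:Y}. If $\eta_\delta\le\rho\le\rho_0$, we obtain
\[
\int_{-1}^0\!\int_{\Omega_1}e\le C\rho^{1/n}H+C_\rho H^{1+\kappa}+C_\rho\big(H'+\sqrt{HH'}\big).
\]
We choose first $\rho$ and then $\eta_\delta$ small, and apply Young's inequality to the last term.
\end{proof}

The last lemma shows that small energy decays, uniformly in $\eps$ and at every point of $\overline D$.

\begin{lemma}\label{lem:decay}
There are $\theta\in(0,1/R]$ and $\eta_*\in(0,1)$, depending only on $n$, $\Lambda$, $N$, $\alpha$, and $\beta$, such that $\Xi(z,r)\le\eta_*$ and $\eps\le\eta_*r$ imply $\Xi(z,\theta r)\le\frac12\Xi(z,r)$.
\end{lemma}
\begin{proof}
Since $Ks/R\le\frac14\Xi(z,s)$, Lemma~\ref{lem:hybrid} with $\delta=1/4$ gives
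\begin{equation}\label{eq:step}
\Xi(z,s/R)\le\tfrac12\Xi(z,s)+C\Osc(z,s)
\end{equation}
whenever $\Xi(z,s)$ and $\eps/s$ are sufficiently small. Let $\theta:=R^{-j_0}$, where the integer $j_0\ge3$ is fixed below. If no $\eta_*$ exists, then there are solutions $u_k$, points $z_k$, and radii $r_k$ with
\begin{equation}\label{eq:contra}
H_k:=\Xi_k(z_k,r_k)\to0,\qquad\eps_k/r_k\to0,\qquad\Xi_k(z_k,\theta r_k)>\tfrac12H_k.
\end{equation}
We rescale by $r_k/R$ as in the previous proof. The rescaled problems are posed on graph domains $\Omega^k$, and they have $\eps_k\to0$ and $\ell_k\le H_k$. If $\partial\Omega^k$ misses $B_2$, we may take $\varphi_k=-2$ and regard the problem in $B_2$ as a Neumann problem. Along a subsequence, the type of boundary condition is fixed and $\varphi_k\to\varphi$ locally uniformly. Let $\Omega$ be the limit domain.

We extend $u_k$ to $Q:=B_2\times(-4,0)$ by reflection or by $g_k$, as in~\eqref{eq:SP}. In the Neumann case, let $a_k\in N$ be a nearest point to the mean of $u_k$ over $Q$. In the Dirichlet case, let $a_k$ be a value of $g_k$ on $\partial\Omega^k\cap B_2$. By~\eqref{eq:W}, \eqref{eq:local}, and Poincar\'e's inequality, the functions $v_k:=H_k^{-1/2}(u_k-a_k)$ satisfy $\|v_k\|_{H^1(Q)}\le C$. Along a further subsequence, $a_k\to a\in N$, $u_k\to a$ almost everywhere, and $v_k\to v$ weakly in $H^1(Q)$ and strongly in $L^2(Q)$. In the Dirichlet case $v=0$ outside $\Omega$, because $\ell_kH_k^{-1/2}\to0$.

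All $y\in\R^d$ satisfy $|(I-P(a_k))(y-a_k)|\le\dist(y,N)+C|y-a_k|^2$. Hence the $L^1$-norm of $(I-P(a_k))v_k$ on $\Omega^k_2\times(-4,0)$ is at most $C(\eps_k+H_k^{1/2})$. It follows that $P(a)v=v$ in $\Omega_2\times(-4,0)$.

Let $\psi\in C_c^\infty(Q)$, with support in $\Omega\times(-4,0)$ in the Dirichlet case. Testing~\eqref{eq:GL} with $P(u_k)\psi$ removes the penalty term. For large $k$, we obtain
\[
\Big|\int_{-4}^0\!\int_{\Omega^k}L(u_k)\partial_tv_k\cdot P(u_k)\psi+\nabla v_k\cdot P(u_k)\nabla\psi\Big|\le C_\psi H_k^{1/2}.
\]
Since $L(a)$ commutes with $P(a)$, the limit satisfies $L(a)v_t=\Delta v$ with the homogeneous boundary condition. Lemma~\ref{lem:linear} and the strong convergence of $v_k$ give, in the original variables,
\[
\limsup_{k\to\infty}H_k^{-1}\Osc_k(z_k,R^{-j}r_k)\le CR^{-2\gamma_0j}\quad\text{for all }j\ge1.
\]
We have $\Xi_k(z_k,R^{-j}r_k)\le R^{nj}H_k$. So for large $k$, \eqref{eq:step} applies with $s=R^{-j}r_k$ for all $1\le j<j_0$. Therefore
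\[
\limsup_{k\to\infty}H_k^{-1}\Xi_k(z_k,\theta r_k)\le C2^{-j_0}+C\sum_{j=1}^{j_0-1}2^{j-j_0}R^{-2\gamma_0j},
\]
with $C$ independent of $j_0$. For large $j_0$ the right-hand side is less than $1/2$, which contradicts~\eqref{eq:contra}.
\end{proof}

\section{Proof of the Main Result}
Let $u_k$ be solutions from Lemma~\ref{lem:GL} with $\eps_k\to0$, and let $e_k$ be their energy densities. By~\eqref{eq:energy} and Young's inequality, $\partial_tu_k$ is bounded in $L^2(D\times(0,T))$ and
\[
E_T:=\sup_k\sup_{0\le t\le T+2}\int_De_k(t)<\infty\quad\text{for all }T>0.
\]
Along a subsequence, $u_k\to m$ weakly in $H^1(D\times(0,T))$ and strongly in $C([0,T];L^2(D))$ for all $T$. We may also assume that the measures $e_k\,dx\,dt$ converge weakly to a Radon measure $\mu_*$ on $\overline D\times[0,\infty)$. The map $m$ takes values in $N$, belongs to the required spaces, and attains the initial and Dirichlet data. Since $P(u_k)h(u_k)\to P(m)h(m)$ strongly in $L^2$, identity~\eqref{eq:energy} implies~(i). Moreover,
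\begin{equation}\label{eq:strip}
\mu_*(\overline D\times[t_1,t_2])\le E_T(t_2-t_1)\quad\text{for }0\le t_1\le t_2\le T+1.
\end{equation}

We define the singular set. For $z=(x,t)$, let $\wQ_r(z):=(\overline D\cap\overline{B_r(x)})\times[t-r^2,t+r^2]$. Put $r_*:=\eta_*/(2K)$ and $\eta^*:=2^{-n-1}\eta_*$, and let
\[
\Sigma:=\big\{z\in\overline D\times(0,\infty):\mu_*(\wQ_r(z))\ge\eta^*r^n\text{ for all }0<r<\min\{r_*,\sqrt t\}\big\}.
\]

We first prove~(ii). Let $z\notin\Sigma$, and choose $r<\min\{r_*,\sqrt t\}$ with $\mu_*(\wQ_r(z))<\eta^*r^n$. For all large $k$ and all $z'\in\wQ_{r/2}(z)$ we then have $\Xi_k(z',r/2)\le\eta_*$. Define $\gamma$ by $\theta^{2\gamma}=1/2$. Iteration of Lemma~\ref{lem:decay} yields
\begin{equation}\label{eq:morrey}
\Xi_k(z',s)\le C(s/r)^{2\gamma}\quad\text{for all }z'\in\wQ_{r/2}(z)\text{ and }\eps_k/\eta_*\le s\le r/2.
\end{equation}
Consequently, $\mu_*(\wQ_s(z'))\le C_rs^{n+2\gamma}$ for $z'\in\wQ_{r/4}(z)$ and small $s$. Thus $\wQ_{r/4}(z)$ does not meet $\Sigma$, and $\Sigma$ is relatively closed. By~\eqref{eq:local}, \eqref{eq:morrey}, and lower semicontinuity,
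\[
s^{-n}\int_{Q_s(z')}\big(|\nabla m|^2+s^2|m_t|^2\big)\le C_rs^{2\gamma}
\]
for all $z'\in\wQ_{r/2}(z)$ and small $s$. Poincar\'e's inequality, applied after extension by reflection, gives $s^{-n-2}\min_a\int_{Q_s(z')}|m-a|^2\le C_rs^{2\gamma}$. Campanato's criterion now shows that $m$ is $\gamma$-H\"older continuous in a neighbourhood of $z$ in $\overline D\times(0,\infty)$.

Next we prove~(iii) and~(iv). Let $0<\tau\le T$ and $r<\min\{r_*,\sqrt\tau\}$. Choose a maximal $3r$-separated subset $\{z_i\}$ of $\Sigma\cap\{\tau\le t\le T\}$. The sets $\wQ_r(z_i)$ are disjoint, and each has $\mu_*$-measure at least $\eta^*r^n$. By~\eqref{eq:strip},
\begin{equation}\label{eq:count}
\#\{z_i\}\le E_T\,(T-\tau+2r^2)\,r^{-n}/\eta^*,
\end{equation}
and the sets $\wQ_{3r}(z_i)$ cover $\Sigma\cap\{\tau\le t\le T\}$. Letting $r\to0$ and then $\tau\to0$ shows $\mathcal P^n(\Sigma\cap\{t\le T\})\le CTE_T$. The choice $\tau=T$ bounds the $\mathcal H^{n-2}$-measure of the time slice by $CE_T$. This proves~(iii).

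If $h=0$, then $E_T\le E_0$. By~\eqref{eq:strip}, every $(x,t)\in\Sigma$ satisfies $\eta^*\min\{r_*,\sqrt t\}^{n-2}\le2E_0$. For $2E_0<\eta^*r_*^{n-2}$, this gives $t\le(2E_0/\eta^*)^{2/(n-2)}$, which is~(iv).

It remains to verify~\eqref{eq:weak}. Below, $\psi$ is a Lipschitz function with compact support in $\overline D\times(0,\infty)$ in case (Neu), and in $D\times(0,\infty)$ in case (Dir).

In case (LLG) we test~\eqref{eq:GL} with $\psi\times u_k$, as in~\cite{AS}. The penalty term drops out, and in the limit
\[
\int_0^\infty\!\!\int_D\big(m\times(L(m)m_t-h(m))\big)\cdot\psi+(m\times\nabla m)\cdot\nabla\psi=0.
\]
For almost every $t$, the corresponding identity on $D$ therefore holds for all test functions in $V$. The choice $m\times\xi$ gives~\eqref{eq:weak}.

In case (HM) we first show that no energy concentrates on the regular part of the boundary. Let $A\subset(\partial D\times(0,\infty))\setminus\Sigma$ be compact, and let $\delta>0$. By~\eqref{eq:morrey}, if $s$ is small, then Lemma~\ref{lem:hybrid} applies with radius $s$ at all points $z$ near $A$ for large $k$. Passing to the limit and using Poincar\'e's inequality, we find
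\[
\mu_*(Q_s(z))\le C\delta\big(\mu_*(\wQ_{Rs}(z))+Ks^{n+1}\big)+C_\delta\int_{\wQ_{2\lambda Rs}(z)}\big(|\nabla m|^2+|m_t|^2\big).
\]
We cover $A$ by at most $C_As^{-n-1}$ such cylinders, centred on $\partial D$, whose enlargements have bounded overlap. The last integrals add up to at most a constant times an integral over a boundary layer of width $Cs$, which tends to zero with $s$. Hence $\mu_*(A)\le C_A\delta$, with $C_A$ independent of $\delta$. We conclude $\mu_*(A)=0$.

Near an interior point outside $\Sigma$, estimate~\eqref{eq:morrey} and Lemma~\ref{lem:CS} bound $e_k$ uniformly. Then~\eqref{eq:bochner} bounds $\nabla^2u_k$ in $L^2$ there, so that $\nabla u_k\to\nabla m$ strongly. Together with the previous paragraph, this shows that $\nabla u_k\to\nabla m$ in $L^2$ on every compact subset of $(\overline D\times(0,\infty))\setminus\Sigma$. Testing~\eqref{eq:GL} with $P(u_k)\psi$, we obtain
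\begin{equation}\label{eq:limit}
\int_0^\infty\!\!\int_Dm_t\cdot P(m)\psi+\nabla m\cdot\nabla\big(P(m)\psi\big)=0,
\end{equation}
provided that $\psi$ vanishes near $\Sigma$.

For general $\psi$, the covering in~\eqref{eq:count} provides Lipschitz functions $0\le\chi_r\le1$ which equal one near $\Sigma\cap{\rm supp}\,\psi$ and satisfy $|\nabla\chi_r|\le C/r$ and $|{\rm supp}\,\chi_r|\le C_\psi r^2$. Hence
\[
\int_0^\infty\!\!\int_D|\nabla m||\nabla\chi_r|\le C_\psi\|\nabla m\|_{L^2({\rm supp}\,\chi_r)}\to0\quad\text{as }r\to0.
\]
We apply~\eqref{eq:limit} to $(1-\chi_r)\psi$ and let $r\to0$. By dominated convergence, \eqref{eq:limit} holds for all $\psi$. For almost every $t$, the corresponding identity on $D$ extends to test functions in $V\cap L^\infty(D)$ by bounded approximation. Since $P(m)\xi=\xi$ for tangent fields $\xi$, this is~\eqref{eq:weak}. The proof of Theorem~\ref{thm:main} is complete.\qed

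\end{document}
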